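\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Efficient estimation for a parabolic linear SPDE model\\
based on sampled data with an arbitrary mesh ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The four coefficients of a parabolic linear stochastic partial differential equation (SPDE) are estimated from its values on a regular grid with time step $h$, horizon $T=Nh$ and space step $1/M$. No balance condition on $N$, $M$ and $T$ is imposed. The minimax rate is shown to be $\sqrt{T\min(M^3,h^{-3/2})}$ for the volatility, diffusivity and advection coefficients and $\sqrt T$ for the reaction coefficient, with no logarithmic gap. We prove that the model is locally asymptotically normal. Both the maximum likelihood estimator and a quasi maximum likelihood estimator computed from discrete trigonometric transforms are asymptotically efficient. For high frequency data the optimal covariance matrix is given explicitly for every limit of $M^2h$ in $[0,\infty]$.

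\section{Introduction}

The subject of this paper is the estimation of $\theta=(\theta_0,\theta_1,\theta_2,\sigma)$ in the SPDE
\begin{equation}\label{spde}
dX_t(y)=\Big(\theta_2\frac{\partial^2X_t(y)}{\partial y^2}+\theta_1\frac{\partial X_t(y)}{\partial y}+\theta_0X_t(y)\Big)dt+\sigma\,dB_t(y),\qquad X_t(0)=X_t(1)=0,
\end{equation}
on $[0,T]\times[0,1]$. The parameter ranges over a compact set $\Theta\subset\R^2\times(0,\infty)^2$ with nonempty interior, and $\theta^*$ is its true value. Put
\[
\eta=\frac{\theta_1}{\theta_2},\qquad \gamma=\frac{\eta^2}{4}-\frac{\theta_0}{\theta_2},\qquad \lambda_k=\theta_2(\pi^2k^2+\gamma).
\]
As usual for this model, $B$ is a cylindrical Brownian motion on $L^2((0,1),e^{\eta y}dy)$. Thus
\begin{equation}\label{series}
X_t(y)=e^{-\eta y/2}\sum_{k\ge1}x_k(t)\sqrt2\sin(\pi ky),\qquad dx_k(t)=-\lambda_kx_k(t)\,dt+\sigma\,dB^k_t,
\end{equation}
where the Ornstein--Uhlenbeck processes $x_k$ are independent. We observe $X_t(y)$ for
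\[
t\in\{h,2h,\dots,Nh\},\qquad y\in\{1/M,\dots,(M-1)/M\},\qquad h=T/N .
\]
Sums over $t$ and $y$ always run over these two sets.

Estimation of (\ref{spde}) from such data goes back to Markussen (2003), who obtained an efficient approximate likelihood method for a fixed time step. High frequency methods based on power variations are due to Bibinger and Trabs (2020), Chong (2020) and Cialenco and Huang (2020). Kaino and Uchida (2019) estimated all four coefficients from an approximation of $x_1$ at $N_2\le N$ time points. Their Theorem 4 gives the rate $\sqrt{N_2}$ for $(\sigma^2,\theta_2,\theta_1)$, and the rate $\sqrt T$ with variance $2\lambda_1^*$ for $\theta_0$. Its assumptions include $Nh^2\to0$ and $N_2^3=o(T^2M^{1-\rho_1})$ for some $\rho_1>0$.

The best rate known to us for $(\sigma^2,\theta_2,\theta_1)$ is that of Hildebrandt and Trabs (2021). It is $\sqrt{TK^3}$, where
\[
K=\min(M,h^{-1/2}).
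\]
They use moment estimators based on double increments, whose central limit theorem is stated for $T=o(M)$. Their lower bound for $(\sigma^2,\theta_2)$ matches this rate up to a logarithmic factor; see also Hildebrandt and Trabs (2023). Bibinger and Bossert (2023) reduced the asymptotic variance for $\eta$ to about $28.3/(1-2\delta)^2$, using $O(N^{1/2-\epsilon})$ spatial points in $[\delta,1-\delta]$. For other observation schemes see Huebner and Rozovskii (1995) and Altmeyer et al.\ (2024), and for two space dimensions see Tonaki et al.\ (2026). We know of no efficiency bound for high frequency grid observations of (\ref{spde}).

We determine this bound and attain it. The results are as follows.
\begin{itemize}
\item The minimax quadratic risk is of exact order $(TK^3)^{-1}$ for each of $\sigma^2,\theta_2,\theta_1$, of order $T^{-1}$ for $\theta_0$, and of order $(NM)^{-1}$ for $\eta$. These bounds are non-asymptotic, and they close the logarithmic gap.
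\item The model is locally asymptotically normal, and the maximum likelihood (ML) estimator and an explicit quasi ML estimator are efficient. No thinning is used, and no relation between $N$, $M$ and $T$ is needed. Each of $M$, $h$ and $T$ may also stay fixed.
\item For high frequency data the optimal variance is $2/\sum_k(\lambda_k^*)^{-1}<2\lambda_1^*$ for $\theta_0$ and $24$ for $\eta$. The optimal covariance for $(\sigma^2,\theta_2,\theta_1)$ is computed for every limit of $M^2h$.
\end{itemize}
When $T$ is unbounded we assume $\lambda_1>0$, as the variance $2\lambda_1^*$ above also requires. Long observations of the non-ergodic model are not treated.

Several of our tools are known. The quasi likelihood is of the type of Whittle (1953). The folding of the coordinate processes by the spatial grid was used for lower bounds by Hildebrandt and Trabs (2021). Diagonalizing a sampled Gaussian process in a trigonometric basis is a familiar device; see Gloter and Jacod (2001). Brouste and Fukasawa (2018) separated asymptotically collinear scores by a linear change of parameters, and Sobolev's inequality is used here as in Yoshida (2011). The work specific to this paper lies in three estimates that are uniform over all grids. They control the dependence of the eigenfunctions on $\eta$, the error of the quasi likelihood, and the separation of parameters at three different rates.

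Section 2 defines the estimators and states the general results. Sections 3 and 4 give the limit laws for fixed and for large $T$. Section 5 evaluates them in two examples, and Section 6 contains the proofs.

\section{The case that $N$, $M$ and $T$ are arbitrary}

Fix positive constants $h_0,T_0,T_1$. Throughout the paper the design satisfies
\[
M\ge3,\qquad h\le h_0,\qquad T\ge T_0 .
\]
For $M=2$ only $y=1/2$ is observed, and $\eta$ is not identifiable. We also assume one of the following conditions.

\medskip
[A1] $X_0=0$ and $T\le T_1$.

[A2] $\lambda_1>0$ on $\Theta$, and either $X_0=0$ or $X$ is stationary. It is known which of the two holds.

\subsection{Construction of the estimators}

Let $\beta=1/2$ if $M^2h\le1$, and $\beta=1$ otherwise. We work with the parameter
\[
\psi=(\alpha,\eta,b,\gamma),\qquad b=\log\theta_2,\qquad \alpha=\log\sigma^2-\beta b-\eta/2 .
\]
The coefficients are recovered by
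\begin{equation}\label{back}
\sigma^2=e^{\alpha+\beta b+\eta/2},\qquad\theta_2=e^b,\qquad\theta_1=\eta e^b,\qquad\theta_0=e^b(\eta^2/4-\gamma).
\end{equation}
Fix a compact rectangle $Q\subset\R^4$ whose interior contains $\psi(\Theta)$ for both values of $\beta$. Under [A2] choose it so that $\gamma>-\pi^2$ on $Q$. The letters $i,j$ denote coordinates of $\psi$. The rates are
\[
r_\alpha=r_\eta=\sqrt{NM},\qquad r_b=\sqrt{TK^3},\qquad r_\gamma=\sqrt T,\qquad r=\diag(r_\alpha,r_\eta,r_b,r_\gamma).
\]

Let $1\le k\le M-1$ and $1\le m\le N$, and put $\xi_k=\pi k$. If $X_0=0$, set
\[
T'=T+h/2,\qquad\tau_m=(m-\tfrac12)\pi/T',\qquad v_m(t)=\sqrt{2/T'}\sin(\tau_mt).
\]
In the stationary case set $T'=T$, $\tau_m=(m-1)\pi/T$, $v_1=T^{-1/2}$ and $v_m(t)=\sqrt{2/T}\cos(\tau_m(t-h/2))$ for $m\ge2$. In both cases $h\sum_tv_m(t)v_{m'}(t)=\delta_{mm'}$. Define
\[
Z_{km}(\eta)=\frac hM\sum_{t,y}X_t(y)\,e^{\eta(y-1/2)/2}\sqrt2\sin(\pi ky)\,v_m(t).
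\]
For $p,q\in\Z$ write $\xi_{kq}=\xi_k+2\pi Mq$ and $\tau_{mp}=\tau_m+2\pi p/h$, and let
\[
\lambda(\xi)=e^b(\xi^2+\gamma),\qquad\varphi(\xi,\tau)=\frac1{\lambda(\xi)^2+\tau^2},\qquad f_{km}(\psi)=e^{\alpha+\beta b}\sum_{p,q\in\Z}\varphi(\xi_{kq},\tau_{mp}).
\]
The quasi log-likelihood function is
\[
\ell^{\rm q}(\psi)=-\frac12\sum_{k,m}\Big\{\log f_{km}(\psi)+\frac{Z_{km}(\eta)^2}{f_{km}(\psi)}\Big\}.
\]
It requires no matrix inversion. The array $Z(\eta)$ is obtained by fast Fourier transforms, and the sum over $p$ has the closed form
\begin{equation}\label{closed}
\sum_{p\in\Z}\frac1{v^2+(z+2\pi p)^2}=\frac{\sinh v}{2v(\cosh v-\cos z)} .
\end{equation}

Let $\ell^{\rm e}$ be the exact log-likelihood function of the data. \emph{In all statements $\hat\psi$ is a measurable maximizer over $Q$ of either $\ell^{\rm q}$ or $\ell^{\rm e}$.} The estimators $\hat\sigma^2,\hat\theta_2,\hat\theta_1,\hat\theta_0$ are obtained from (\ref{back}).

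\subsection{Optimal rates and efficiency}

\begin{theorem}\label{t1}
For every $n\ge1$ we have $\sup_{\theta\in\Theta}\E_\theta|r(\hat\psi-\psi)|^n\le C_n$. Moreover, let $(\vartheta,\varrho)$ be one of the pairs
\[
(\eta,NM),\quad(\sigma^2,TK^3),\quad(\theta_2,TK^3),\quad(\theta_1,TK^3),\quad(\theta_0,T).
\]
Then, with the infimum taken over all estimators,
\[
\frac c\varrho\le\inf_{\tilde\vartheta}\sup_{\theta\in\Theta}\E_\theta(\tilde\vartheta-\vartheta)^2\le\sup_{\theta\in\Theta}\E_\theta(\hat\vartheta-\vartheta)^2\le\frac C\varrho .
\]
The positive constants $c,C,C_n$ do not depend on $(N,M,T)$.
\end{theorem}

The lower bounds also apply to any subset of the grid. The proof shows that those for $\sigma^2$ and $\theta_2$ remain valid when $\theta_0=\theta_1=0$ is known.

To describe the information, put
\[
Y_{kl}=\frac1M\sum_y\Big(y-\frac12\Big)\sin(\pi ky)\sin(\pi ly),\qquad1\le k,l\le M-1 .
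\]
With $f$ evaluated at $\psi^*$, and for $i,j\ne\eta$, define
\[
J_{ij}=\frac1{2r_ir_j}\sum_{k,m}\partial_i\log f_{km}\,\partial_j\log f_{km},\quad J_{i\eta}=J_{\eta i}=0,\quad J_{\eta\eta}=\frac1{2NM}\sum_{k,l,m}Y_{kl}^2\frac{(f_{km}+f_{lm})^2}{f_{km}f_{lm}} .
\]

Consider a sequence of designs with $NM\to\infty$ along which each $r_i$ either tends to infinity or stays bounded. Every sequence with $NM\to\infty$ has such a subsequence. Let $\cA=\{i:r_i\to\infty\}$ and $J=(J_{ij})_{i,j\in\cA}$. The other coordinates cannot be estimated consistently, and they remain unknown nuisance parameters. We identify $\R^\cA$ with a coordinate subspace of $\R^4$.

\begin{theorem}\label{t2}
Let $\theta^*\in\Theta$. The eigenvalues of $J$ eventually lie in a compact subset of $(0,\infty)$. There are random vectors $\Delta$ with $J^{-1/2}\Delta\stackrel d\to N(0,I)$ under $P_{\theta^*}$ such that, uniformly for $u$ in bounded subsets of $\R^\cA$,
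\begin{equation}\label{lan}
\ell^{\rm e}(\psi^*+r^{-1}u)-\ell^{\rm e}(\psi^*)=u^\top\Delta-\tfrac12u^\top Ju+o_p(1).
\end{equation}
Furthermore,
\begin{equation}\label{lin}
\big(r_i(\hat\psi_i-\psi_i^*)\big)_{i\in\cA}=J^{-1}\Delta+o_p(1).
\end{equation}
\end{theorem}

Theorem \ref{t2} implies efficiency in the following sense. Let $\theta^*\in{\rm Int}(\Theta)$ and suppose that $J\to J_\infty$, as always happens along a subsequence. Let $\mathcal L\ge0$ be a continuous, symmetric and quasi-convex loss of polynomial growth on $\R^\cA$. By (\ref{lan}) and the H\'ajek--Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5), all estimators $\tilde\psi$ satisfy
\[
\lim_{c\to\infty}\liminf\sup_{u\in\R^\cA,\,|u|\le c}\E_{\psi^*+r^{-1}u}\,\mathcal L\big((r(\tilde\psi-\psi^*))_\cA-u\big)\ge\int\mathcal L\,dN(0,J_\infty^{-1}).
\]
For $\hat\psi$ equality holds, by (\ref{lin}), Le Cam's third lemma and the moment bound of Theorem \ref{t1}. The same applies to smooth functions of $\psi$ at their respective rates. Hence the covariance matrices in the next two sections cannot be improved.

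\section{The case that $T$ is fixed}

Suppose that $M\to\infty$, $h\to0$ and $M^2h\to\rho\in[0,\infty]$. Put
\[
a_1=\max(1,\sqrt\rho),\qquad a_2=\max(1,1/\rho),\qquad\kappa_\rho=\min(\rho,\rho^{-1/2})=\lim\frac{TK^3}{NM}.
\]
On $\Omega_\rho=(0,\pi a_1)\times(0,\pi a_2)$ define
\[
s_\rho(x,z)=\frac{\sum_{p,q}2(\theta_2^*)^2x_q^4\,\{(\theta_2^*)^2x_q^4+z_p^2\}^{-2}}{\sum_{p,q}\{(\theta_2^*)^2x_q^4+z_p^2\}^{-1}},\qquad x_q=x+2\pi a_1q,\quad z_p=z+2\pi a_2p .
\]
Here only $q=0$ is kept if $a_1=\infty$, and only $p=0$ if $a_2=\infty$. Let $\beta_0=1/2$ and $\beta_\infty=1$. For $0<\rho<\infty$ let $\beta_\rho$ be the mean of $s_\rho$ over $\Omega_\rho$. Set
\[
\cI_\rho=\frac1{2\pi^2}\int_{\Omega_\rho}(s_\rho-\beta_\rho)^2\,dx\,dz,\qquad\alpha_\rho=\log\sigma^2-\beta_\rho\log\theta_2-\eta/2,
\]
and
\[
\Sigma_\rho=\Lambda\diag(2\kappa_\rho,24\kappa_\rho,\cI_\rho^{-1})\Lambda^\top,\qquad
\Lambda=\begin{pmatrix}(\sigma^*)^2&(\sigma^*)^2/2&\beta_\rho(\sigma^*)^2\\0&0&\theta_2^*\\0&\theta_2^*&\theta_1^*\end{pmatrix}.
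\]
The variable $\hat\alpha_\rho$ is formed from the estimators with the same constant $\beta_\rho$.

\begin{theorem}\label{t3}
Let $T$ be fixed, $N,M\to\infty$ and $M^2h\to\rho\in[0,\infty]$. Then $0<\cI_\rho<\infty$ and
\begin{equation}\label{three}
\begin{pmatrix}\sqrt{NM}(\hat\alpha_\rho-\alpha_\rho^*)\\\sqrt{NM}(\hat\eta-\eta^*)\\\sqrt{TK^3}(\log\hat\theta_2-\log\theta_2^*)\end{pmatrix}\stackrel d\longrightarrow N\big(0,\diag(2,24,\cI_\rho^{-1})\big).
\end{equation}
Consequently,
\[
\sqrt{TK^3}\big(\hat\sigma^2-(\sigma^*)^2,\ \hat\theta_2-\theta_2^*,\ \hat\theta_1-\theta_1^*\big)^\top\stackrel d\longrightarrow N(0,\Sigma_\rho).
\]
The ratio $\cI_0/\theta_2^*$ is a numerical constant. With Riemann's zeta function,
\begin{equation}\label{zeta}
\cI_\infty=\frac{3\{2\zeta(3/2)-\zeta(5/2)\}}{32\sqrt{2\pi\theta_2^*}}\approx\frac{0.1452}{\sqrt{\theta_2^*}} .
\end{equation}
\end{theorem}

For $\rho\in\{0,\infty\}$ the matrix $\Sigma_\rho$ has rank one. The statement (\ref{three}) identifies the two directions in which the estimators converge faster.

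\section{The case that $T$ is large}

\begin{theorem}\label{t4}
Assume {\rm[A2]}. Let $T\to\infty$, $M\to\infty$, $h\to0$ and $M^2h\to\rho\in[0,\infty]$. Then
\[
\begin{pmatrix}\sqrt{TK^3}(\hat\sigma^2-(\sigma^*)^2)\\\sqrt{TK^3}(\hat\theta_2-\theta_2^*)\\\sqrt{TK^3}(\hat\theta_1-\theta_1^*)\\\sqrt T(\hat\theta_0-\theta_0^*)\end{pmatrix}\stackrel d\longrightarrow N\left(0,\begin{pmatrix}\Sigma_\rho&0\\0&\varsigma^2\end{pmatrix}\right),\qquad
\varsigma^2=\frac2{\sum_{k\ge1}(\lambda_k^*)^{-1}} .
\]
The convergence (\ref{three}) holds jointly with that of $\sqrt T(\hat\theta_0-\theta_0^*)$, and the two limits are independent.
\end{theorem}

Summing the series gives $\varsigma^2=4\theta_2^*\gamma^*/(\sqrt{\gamma^*}\coth\sqrt{\gamma^*}-1)$, read by analytic continuation for $\gamma^*\le0$. At $\gamma^*=0$ it equals $12\theta_2^*$, whereas $2\lambda_1^*=2\pi^2\theta_2^*$. The assumptions of Kaino and Uchida (2019) force $N_2=O(TK^2)$. The rate for the other three coefficients is therefore faster than theirs by a factor of order at least $\sqrt K$. If $M$ or $h$ is fixed and $T\to\infty$, Theorem \ref{t2} still gives efficient estimators of all four parameters.

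\section{Examples}

We take the two settings of Kaino and Uchida (2019, Section 4):
\begin{center}
(a) $\theta^*=(0,0.5,0.1,1)$, $T=1$, $N=M=10^4$, $N_2=333$;\\
(b) $\theta^*=(0,0.2,0.2,1)$, $T=100$, $N=M=10^5$, $N_2=800$.
\end{center}
In both $M^2h\ge10^4$, so we use $\rho=\infty$. The table lists standard deviations computed from the limit laws. They are not simulation results.
\begin{center}
\begin{tabular}{llcccc}\hline
&&$\sigma^2$&$\theta_2$&$\theta_1$&$\theta_0$\\\hline
(a)&Kaino and Uchida&0.077&0.015&0.077&--\\
&Theorem \ref{t3}&0.0015&0.00015&0.00074&--\\\hline
(b)&Kaino and Uchida&0.050&0.020&0.020&0.201\\
&Theorem \ref{t4}&0.00099&0.00020&0.00020&0.156\\\hline
\end{tabular}
\end{center}

\section{Proofs}

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on the design or on $\psi,\psi^*\in Q$. They may depend on the order of a derivative or a moment. The symbol $\partial^\nu$ denotes any partial derivative in $\psi$, possibly of order zero. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius or Euclidean norm. Matrices of order $d=N(M-1)$ are indexed by the pairs $(k,m)$.

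\subsection{Preliminary estimates}

The points $\tau_m\in[0,\pi/h]$ have spacing $\pi/T'\asymp1/T$ and come within one step of both endpoints. Also $K\gtrsim1$, $1\lesssim r_\gamma\lesssim r_b\le r_\alpha$, and
\begin{equation}\label{alias}
|\xi_{kq}|\ge\max(\xi_k,\pi M|q|),\qquad|\tau_{mp}|\ge\max(\tau_m,\pi|p|/h).
\end{equation}
Put $w=w_{km}=\xi_k^2+\tau_m$ and
\[
g_{km}=\sum_{p,q}(\xi_{kq}^2+|\tau_{mp}|)^{-2},\qquad\chi_\alpha=\chi_\eta=1,\qquad\chi_b=\frac{K^2}{K^2+w},\qquad\chi_\gamma=\frac1w .
\]
Comparison with an integral gives
\begin{equation}\label{msum}
\sum_m(a+\tau_m)^{-s}\lesssim Ta^{1-s}\qquad(a\ge1,\ s>1\text{ fixed}).
\end{equation}
Summing over $k$ yields $\sum_{k,m}\chi_i^{5/3}\lesssim r_i^2$ for every $i$. Since $\chi_i\le1$, H\"older's inequality with exponents $5/2$ and $5/3$ gives
\begin{equation}\label{chi}
\sum_{k,m}\chi_i\chi_j\lesssim r_i^{4/5}r_j^{6/5},\qquad\text{in particular}\qquad\sum_{k,m}\chi_i^2\lesssim r_i^2 .
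\end{equation}
Counting the terms with $|\xi_{kq}|\le\pi|\tau|^{1/2}$, respectively $|\tau_{mp}|\le\pi\xi^2$, we obtain
\begin{equation}\label{low}
\sum_q(\xi_{kq}^2+|\tau|)^{-2}\gtrsim\frac1{M|\tau|^{3/2}}\quad(|\tau|\ge M^2),\qquad
\sum_p(\xi^2+|\tau_{mp}|)^{-2}\gtrsim\frac h{\xi^2}\quad(\xi^2\ge1/h).
\end{equation}
If $\mathsf u,\mathsf u',\mathsf u''\in L^1(\R)$ and $\int\mathsf u=0$, the Euler--Maclaurin formula gives, for $\omega>0$,
\begin{equation}\label{EM}
\Big|\sum_{n\in\Z}\mathsf u(x+n\omega)\Big|\le\min\Big\{\int|\mathsf u'|,\ \omega\int|\mathsf u''|\Big\}.
\end{equation}

Let $C_0=1+2\max_Q|\gamma|$ and
\[
D=\{(\xi,\tau):|\xi|\ge\pi,\ |\tau|\ge\tau_1\}\cup\{(\xi,\tau):\xi^2+|\tau|\ge C_0\}.
\]
On $D$ we have $|\lambda(\xi)|+|\tau|\asymp\xi^2+|\tau|$. This is clear on the second set. On the first it follows from $\tau_1\gtrsim1$ under [A1], and from $\lambda(\xi)\asymp\xi^2$ under [A2]. The chain rule now shows that, on $D$,
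\begin{equation}\label{symb}
\varphi\asymp(\xi^2+|\tau|)^{-2},\qquad
|\partial^\nu\partial_\gamma^{n_1}\partial_\tau^{n_2}\partial_\xi^{n_3}\varphi|\lesssim(\xi^2+|\tau|)^{-2-n_1-n_2-n_3/2}.
\end{equation}
Finally, define
\[
\Phi_m(\xi)=\sum_p\varphi(\xi,\tau_{mp}),\qquad\Psi_m(\xi)=\sum_p(-1)^p\varphi(\xi,\tau_{mp}).
\]
The first lemma gives the exact error of the quasi likelihood.

\begin{lemma}\label{cov}
Under $P_\psi$, the vector $Z(\eta)$ is $N(0,F-R)$, where $F=\diag(f_{km})$ and
\[
R_{km,k'm'}=\delta_{kk'}\frac{e^{\alpha+\beta b}}T\sum_q\Big[\lambda\big(c_{mm'}+c'_{mm'}e^{-\lambda\tilde T}\big)\Psi_m\Psi_{m'}\Big](\xi_{kq}).
\]
Here $T\le\tilde T\le3T$, and $c_{mm'},c'_{mm'}$ are uniformly bounded. None of these three numbers depends on $\psi$. Moreover, $cF\le F-R\le CF$.
\end{lemma}

\pf{Proof}
For $l\ge1$, the sum $\frac2M\sum_y\sin(\pi ly)\sin(\pi ky)$ is $\pm1$ if $l\equiv\pm k\pmod{2M}$, and $0$ otherwise. By (\ref{series}),
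\[
Z_{km}(\eta)=e^{-\eta/4}\sum_q{\rm sign}(k+2Mq)\ h\sum_tx_{|k+2Mq|}(t)v_m(t).
\]
The indices $|k+2Mq|$ are distinct for distinct $(k,q)$, and $\sigma^2e^{-\eta/2}=e^{\alpha+\beta b}$. It therefore suffices to treat one coordinate process, with $\sigma=1$ and $\lambda=\lambda(\xi)$. The case $\lambda=0$ follows by continuity.

Let $X_0=0$, and define $\tau_n,v_n$ for all $n\in\Z$ by the same formulas. The Green function of $\lambda^2-\partial_t^2$ on $[0,T']$, with a Dirichlet condition at $0$ and a Neumann condition at $T'$, is
\[
G(s,t)=\frac{\sinh(\lambda s)\cosh(\lambda(T'-t))}{\lambda\cosh(\lambda T')}=\sum_{n\ge1}\frac{v_n(s)v_n(t)}{\lambda^2+\tau_n^2}\qquad(s\le t).
\]
The covariance of the coordinate process is
\begin{equation}\label{rankone}
\frac{\sinh(\lambda s)e^{-\lambda t}}\lambda=G(s,t)-\frac{\lambda(1+e^{-2\lambda T'})}2G(s,T')G(t,T').
\end{equation}
The terms of the series are invariant under $n\mapsto1-n$. Those with $n\equiv N+1\pmod{2N+1}$ vanish on the grid. The others can be indexed by $n=m+p(2N+1)$ with $1\le m\le N$ and $p\in\Z$. Then $\tau_n=\tau_{mp}$, $v_n=v_m$ on the grid, and $v_n(T')=(-1)^pv_m(T')$. So for grid points $s,t$,
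\[
G(s,t)=\sum_m\Phi_mv_m(s)v_m(t),\qquad G(t,T')=\sum_m\Psi_mv_m(t)v_m(T').
\]
Since $|v_m(T')|=\sqrt{2/T'}$, this gives the formula with $\tilde T=2T'$.

In the order of positive semidefinite kernels, $G(\cdot,T')\otimes G(\cdot,T')\le G(T',T')G$, and $G(T',T')=\tanh(\lambda T')/\lambda$. Hence (\ref{rankone}) lies between $G$ and $\frac12(1+e^{-2\lambda T'})G$. As $\lambda T'\ge-C$ under both [A1] and [A2], the last assertion follows.

In the stationary case shift time by $-h/2$ and use the Neumann Green function on $[0,T]$,
\[
G(s,t)=\frac{\cosh(\lambda s)\cosh(\lambda(T-t))}{\lambda\sinh(\lambda T)}=\frac1T\sum_{n\in\Z}\frac{\cos(n\pi s/T)\cos(n\pi t/T)}{\lambda^2+(n\pi/T)^2}\qquad(s\le t).
\]
With $G_\pm=G(\cdot,0)\pm G(\cdot,T)$, identity (\ref{rankone}) is replaced by
\[
\frac{e^{-\lambda|t-s|}}{2\lambda}=G(s,t)-\sum_\pm\frac{\lambda(1\mp e^{-\lambda T})}4G_\pm(s)G_\pm(t).
\]
Replacing $n$ by $n+2Np$ multiplies the cosine by $(-1)^p$ on the shifted grid and leaves it unchanged at $0$ and $T$. The terms with $n\equiv N\pmod{2N}$ vanish on the shifted grid. The formula follows as before, with $\tilde T=T$.

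For a process with covariance $G$, the sum and the difference of its values at $0$ and $T$ are uncorrelated. Their variances are $\mathsf v_\pm=2\lambda^{-1}(1\pm e^{-\lambda T})/(1\mp e^{-\lambda T})$. Thus $\sum_\pm G_\pm\otimes G_\pm/\mathsf v_\pm\le G$, and the stationary covariance lies between $\frac12(1-e^{-\lambda T})G$ and $G$. Here $\lambda T\gtrsim1$.
\eop

The next lemma explains the choice of $\beta$.

\begin{lemma}\label{spec}
We have $f_{km}\asymp g_{km}$ and $|\partial^\nu\partial_if_{km}|\lesssim\chi_ig_{km}$. Furthermore,
\begin{equation}\label{ratio}
f_{lm}/f_{km}\lesssim\max(k/l,l/k)^4,\qquad|\log(f_{lm}/f_{km})|\lesssim|\log(l/k)|.
\end{equation}
\end{lemma}

\pf{Proof}
By (\ref{alias}) and (\ref{symb}), $f\asymp g$, $|\partial^\nu f|\lesssim g$ and $|\partial^\nu\partial_\gamma f|\lesssim g/w$. For the derivative bound it remains to treat $i=b$ and $w>C_1K^2$, where $C_1$ is a large constant. We have $\partial_bf=e^{\alpha+\beta b}\sum_{p,q}(\partial_b+\beta)\varphi$ and
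\begin{equation}\label{ident}
(\partial_b+\tfrac12)\varphi=\tfrac12\partial_\xi(\xi\varphi)+\gamma\partial_\gamma\varphi,\qquad(\partial_b+1)\varphi=-\partial_\tau(\tau\varphi).
\end{equation}
The first identity holds for every smooth function of $\lambda(\xi)$.

Let $\beta=1/2$, so that $K=M$. Then $\tau_m\ge w/2\ge\max(C_0,M^2)$. The term $\gamma\partial_\gamma\varphi$ contributes $O(g/w)$. For fixed $\tau=\tau_{mp}$, apply (\ref{EM}) to $\mathsf u=\partial^\nu\partial_\xi(\xi\varphi)$. By (\ref{symb}) and (\ref{low}),
\[
\Big|\sum_q\mathsf u(\xi_{kq})\Big|\lesssim M|\tau|^{-5/2}\lesssim\frac{K^2}w\sum_q(\xi_{kq}^2+|\tau|)^{-2}.
\]
Summing over $p$ gives the bound.

Let $\beta=1$, so that $K^2=1/h$. Then $\xi_k^2\ge w/2\ge\max(C_0,1/h)$. For fixed $\xi=\xi_{kq}$ and $\mathsf u=\partial^\nu\partial_\tau(\tau\varphi)$, the same inequalities give
\[
\Big|\sum_p\mathsf u(\tau_{mp})\Big|\lesssim h^{-1}\xi^{-6}\lesssim\frac{K^4}{w^2}\sum_p(\xi^2+|\tau_{mp}|)^{-2}.
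\]
Summing over $q$ gives the bound.

For (\ref{ratio}), regard $\xi_k$ as a continuous variable $\xi\in[\pi,\pi M]$. Since $|\xi+2\pi Mq|\ge\xi$, we have $|\partial_\xi\log g|\le4/\xi$ and $|\partial_\xi\log f|\lesssim1/\xi$. Integrate these inequalities and use $f\asymp g$.
\eop

Let $Y$ act on the index $k$, separately for each $m$. It represents multiplication by $(y-1/2)/2$ in the discrete sine basis. Its eigenvalues are therefore the numbers $(y-1/2)/2$, its trace is zero, and
\begin{equation}\label{tilt}
Z(\eta)=e^{(\eta-\eta^*)Y}Z(\eta^*).
\end{equation}
A subscript $*$ means evaluation at $\psi^*$. Put
\[
\bar Y=F_*^{-1/2}YF_*^{1/2},\qquad\bar F=F_*^{-1}F,\qquad\bar R=F_*^{-1/2}RF_*^{-1/2}.
\]
The matrices $\bar F$ and $\bar R$ depend on $(\alpha,b,\gamma)$ but not on $\eta$.

\begin{lemma}\label{Y}
$Y_{kl}=0$ if $k-l$ is even. Moreover, $\|\bar Y\|\lesssim1$ and $J_{\eta\eta}=1/24+O(1/M)$.
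\end{lemma}

\pf{Proof}
The sum $\sum_y(y-\frac12)\cos(n\pi y)$ vanishes for even $n$, by symmetry. For odd $n$ it equals $\frac12-\{2M\sin^2(n\pi/2M)\}^{-1}$, by the formula for the Fej\'er kernel. This proves the first assertion. For odd $k-l$ it gives
\[
Y_{kl}=-\frac{\mathsf s_+-\mathsf s_-}{4M^2\mathsf s_+\mathsf s_-},\qquad\mathsf s_\pm=\sin^2\frac{(k\pm l)\pi}{2M}.
\]
Now $\mathsf s_+-\mathsf s_-=\sin(k\pi/M)\sin(l\pi/M)\in(0,\pi^2kl/M^2]$ and $\mathsf s_-\ge(k-l)^2/M^2$. Hence
\[
|Y_{kl}|\lesssim\min\{(k-l)^{-2},\ kl(k-l)^{-4}\}.
\]
By (\ref{ratio}), $|\bar Y_{km,lm}|\lesssim(k-l)^{-2}$ if $1/2\le k/l\le2$, and $|\bar Y_{km,lm}|\lesssim(kl)^{-1}$ otherwise. For each $m$, the first part has bounded row and column sums and the second has bounded Frobenius norm. Thus $\|\bar Y\|\lesssim1$.

Next, $(f_{km}+f_{lm})^2/(f_{km}f_{lm})=4+4\sinh^2\{\frac12\log(f_{km}/f_{lm})\}$. By (\ref{ratio}), the second term multiplied by $Y_{kl}^2$ is $O(l^{-2}(k-l)^{-2})$ if $1/2\le k/l\le2$, and $O((kl)^{-2})$ otherwise. Both bounds are summable over $k\ne l$. Therefore
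\[
J_{\eta\eta}=\frac1{2M}\sum_y\Big(y-\frac12\Big)^2+O(1/M)=\frac1{24}+O(1/M).
\]
\eop

\begin{lemma}\label{R}
We have $|\partial^\nu\bar R_{km,km'}|\lesssim T^{-1}(\xi_k^2+\tau_m+\tau_{m'})^{-1}$ and
\begin{equation}\label{Rb}
\|\partial^\nu\bar R\|\lesssim1,\qquad\|(\partial^\nu\bar R)\diag(\chi_i)\|_2\lesssim r_i^{2/5},\qquad\|\partial^\nu\partial_i\bar R\|_2\lesssim r_i^{2/3}.
\end{equation}
\end{lemma}

\pf{Proof}
Pair consecutive terms of $\Psi_m$, separately for $p\ge0$ and for $p\le-1$. This gives $|\Psi_m|\le\int_{|\tau|\ge\tau_m}|\partial_\tau\varphi|\,d\tau$, and likewise for its derivatives. So if $(\xi,\tau_m)\in D$, then $\Psi_m$ and its derivatives in $(\psi,\xi)$ satisfy the upper bounds (\ref{symb}) with $\tau=\tau_m$.

By symmetry let $m\le m'$. Put $\varpi=\xi^2+\tau_m$, $\varpi'=\xi^2+\tau_{m'}$, $H_1=\lambda\Psi_m\Psi_{m'}$ and $H_2=e^{-\lambda\tilde T}H_1$. For $|\xi|\ge\pi$, all $\psi$-derivatives of $\lambda e^{-\lambda\tilde T}$ are bounded. Indeed, $\tilde T\asymp1$ and $\lambda\ge-C$ under [A1], while $\lambda+\tilde T\lesssim\lambda\tilde T$ under [A2]. Consequently,
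\begin{equation}\label{H}
|\partial^\nu\partial_\xi^nH_1|\lesssim\varpi^{-1-n/2}\varpi'^{-2},\qquad|\partial^\nu\partial_\gamma H_1|+|\partial^\nu H_2|\lesssim\varpi^{-2}\varpi'^{-2}.
\end{equation}
The first bound holds for $(\xi,\tau_m)\in D$ and the second for $|\xi|\ge\pi$.

At the points $\xi=\xi_{kq}$, the Cauchy--Schwarz inequality gives $\sum_q(\varpi\varpi')^{-1}\le(g_{km}g_{km'})^{1/2}$. Together with (\ref{H}), this bounds the entries of $\partial^\nu\bar R$ by $C/(Tw_{km'})$, as claimed. In particular they are $O(1/(m+m'))$, and Hilbert's inequality gives $\|\partial^\nu\bar R\|\lesssim1$. By (\ref{msum}), each full row satisfies
\begin{equation}\label{row}
\sum_{m'=1}^N(\partial^\nu\bar R_{km,km'})^2\lesssim\frac1{Tw_{km}}=\frac{\chi_\gamma}T .
\end{equation}
With (\ref{chi}) this proves the second bound in (\ref{Rb}), and also the third for $i=\alpha,\eta$.

A term that obeys the second bound in (\ref{H}) contributes entries of size $O(1/(Tw_{km}w_{km'}))$. The sum of their squares is $\lesssim\sum_k(T^{-1}\sum_mw_{km}^{-2})^2\lesssim1$. This settles $i=\gamma$.

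For $i=b$ we show that $\|\partial^\nu\partial_b\bar R\|_2^2\lesssim K^2$. This suffices, because $K\lesssim r_b^{2/3}$. If $\beta=1$, summing (\ref{row}) gives the bound $CN/T=CK^2$. Let $\beta=1/2$. By (\ref{row}), the entries with $\tau_{m'}\le C_0M^2$ contribute $O(M^2)$. For the other entries use the first identity in (\ref{ident}) with $H_1$ in place of $\varphi$. The terms involving $\partial_\gamma H_1$ or $H_2$ have just been treated. What remains are terms $\mathsf u=\partial^\nu\partial_\xi(\xi H_1)$, and we claim that
\[
\Big|\sum_q\mathsf u(\xi_{kq})\Big|\lesssim w_{km}^{-1}\tau_{m'}^{-2}.
\]
If $\tau_m\le C_0M^2$, this follows from (\ref{H}) and $\sum_q\varpi^{-1}\lesssim w_{km}^{-1}+M^{-2}\lesssim w_{km}^{-1}$. If $\tau_m>C_0M^2$, it follows from (\ref{EM}), since $\int|\mathsf u'|\lesssim\tau_{m'}^{-2}\int\varpi^{-3/2}d\xi\lesssim\tau_m^{-1}\tau_{m'}^{-2}$ and $\tau_m\asymp w_{km}$.

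By (\ref{low}), $(g_{km}g_{km'})^{1/2}\gtrsim w_{km}^{-1}M^{-1/2}\tau_{m'}^{-3/4}$. The corresponding entries are therefore $O(T^{-1}M^{1/2}\tau_{m'}^{-5/4})$. For each $m'$ there are $O(MT\tau_{m'})$ pairs $(k,m)$ with $m\le m'$. So the sum of their squares is
\[
\lesssim\frac{M^2}T\sum_{\tau_{m'}>M^2}\tau_{m'}^{-3/2}\lesssim M .
\]
\eop

\subsection{Separation of the parameters}

Let $W=F_*^{-1/2}Z(\eta^*)$ and $E=e^{-(\eta-\eta^*)\bar Y}$, so that $\det E=1$. The vector $W$ is an invertible linear function of the data. By Lemma \ref{cov} and (\ref{tilt}), its covariance under $P_\psi$ is
\[
V(\psi)=E(\bar F-\bar R)E^\top .
\]
In particular $V_*=I-\bar R_*$, and $\varepsilon=V_*^{-1/2}W$ is standard normal under $P_{\psi^*}$. Up to terms free of $\psi$, both log-likelihood functions have the form
\[
\ell(\psi)=-\tfrac12\log\det S(\psi)-\tfrac12\mathsf W^\top S(\psi)^{-1}\mathsf W .
\]
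For $\ell^{\rm q}$ we take $S=S^{\rm q}=E\bar FE^\top$ and $\mathsf W=W$. For $\ell^{\rm e}$ we take $S=S^{\rm e}=V_*^{-1/2}VV_*^{-1/2}$ and $\mathsf W=\varepsilon$. A statement about $S$ refers to both choices.

We have $S(\psi^*)=I$. Lemmas \ref{cov}--\ref{R}, (\ref{chi}) and the product rule give
\begin{equation}\label{S}
cI\le S\le CI,\qquad\|\partial^\nu S^{\pm1}\|\lesssim1,\qquad\|\partial^\nu\partial_iS^{\pm1}\|_2\lesssim r_i .
\end{equation}
For $i=\alpha,\eta$ the last bound follows from the second, since $d\le NM$. Since $V-S^{\rm q}=-E\bar RE^\top$, we also have
\begin{equation}\label{VS}
\|\partial_i(V-S^{\rm q})\|_2\lesssim r_i^{2/3}.
\end{equation}
From now on $u=r(\psi-\psi^*)$.

\begin{lemma}\label{sep}
For all $\psi,\psi^*\in Q$, we have $|u|\lesssim\|S(\psi)-I\|_2+1$.
\end{lemma}

\pf{Proof}
As $Q$ is bounded, $r_i^{2/3}|\psi_i-\psi_i^*|\lesssim|u|^{2/3}$. By (\ref{VS}),
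\[
\|S^{\rm q}-I\|_2\le\|V-V_*\|_2+C|u|^{2/3}\lesssim\|S^{\rm e}-I\|_2+|u|^{2/3}.
\]
It is therefore enough to treat $S^{\rm q}$. Put $\delta=\|S^{\rm q}-I\|_2$.

\emph{Step 1: the coordinate $\eta$.} We have $\|\bar F-E^{-1}E^{-\top}\|_2\lesssim\delta$. Conjugation by $\diag((-1)^k)$ fixes $\bar F$ and, by Lemma \ref{Y}, exchanges $E$ and $E^{-1}$. Hence also $\|\bar F-EE^\top\|_2\lesssim\delta$. Subtract, and multiply by $E$ on the left and by $E^\top$ on the right. This gives $\|E^2(E^2)^\top-I\|_2\lesssim\delta$.

The matrix $E^2(E^2)^\top$ has determinant one. Its spectrum lies in a fixed compact subset of $(0,\infty)$, on which $(x-1)^2\asymp x-1-\log x$. Thus $\delta^2\gtrsim\|E^2\|_2^2-d$. By Schur's inequality, $\|E^2\|_2^2$ is at least the sum of the squared eigenvalues of $E^2$. The symmetry of the grid now gives
\[
\delta^2\gtrsim N\sum_y\big\{\cosh\big(2(\eta-\eta^*)(y-\tfrac12)\big)-1\big\}\gtrsim NM(\eta-\eta^*)^2=u_\eta^2,
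\]
where we used $M\ge3$. It follows that $\|EE^\top-I\|_2\lesssim|u_\eta|\lesssim\delta$, and so $\|\bar F-I\|_2\lesssim\delta$. The array $L_{km}=\log(f_{km}(\psi)/f_{km}(\psi^*))$ therefore satisfies $\|L\|_2\lesssim\delta$.

\emph{Step 2: we show that}
\begin{equation}\label{step2}
\sqrt T(|b-b^*|+|\gamma-\gamma^*|)\lesssim\delta+1 .
\end{equation}
This is trivial under [A1], so assume [A2]. For $k=1,2$ and $0\le\tau\le\pi/h_0$ let
\[
\phi_k(\tau;b,\gamma)=\sum_{p,q}\varphi(\xi_{kq},\tau+2\pi p/h),\qquad L_k(\tau)=a+\log\frac{\phi_k(\tau;b,\gamma)}{\phi_k(\tau;b^*,\gamma^*)},
\]
where $a=\alpha-\alpha^*+\beta(b-b^*)$. Then $L_{km}=L_k(\tau_m)$. Extend $\phi_k$ to the compact set of pairs $(M,h)\in\{3,4,\dots,\infty\}\times[0,h_0]$, keeping only $q=0$ if $M=\infty$ and only $p=0$ if $h=0$. The terms and their first derivatives in $(\tau,b,\gamma)$ are $O((1+q^2+|p|)^{-2})$. So $\phi_k>0$ and these derivatives are jointly continuous in all variables, including $(M,h)$. We claim that
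\begin{equation}\label{claim}
\sum_{k=1,2}\int_0^{\pi/h_0}L_k(\tau)^2d\tau\gtrsim a^2+(b-b^*)^2+(\gamma-\gamma^*)^2 .
\end{equation}

If not, compactness yields a pair $(M,h)$ and parameter values for which one of the following holds for both $k=1$ and $k=2$:
\begin{itemize}
\item[(i)] $e^a\phi_k(\cdot;b,\gamma)\equiv\phi_k(\cdot;b^*,\gamma^*)$ with $(a,b-b^*,\gamma-\gamma^*)\ne0$;
\item[(ii)] $(c_0+c_1\partial_b+c_2\partial_\gamma)\phi_k\equiv0$ with $(c_0,c_1,c_2)\ne0$.
\end{itemize}
The function $\phi_k$ is meromorphic in $\tau\in\mathbb C$, so these identities extend to the plane. Its lowest pole on the positive imaginary axis is $\sqrt{-1}\,\lambda_k$. This pole is simple and comes from the term $p=q=0$ alone. In case (i) we get $\lambda_k=\lambda_k^*$ for $k=1,2$. Hence $b=b^*$ and $\gamma=\gamma^*$, and then $a=0$. In case (ii) the double pole at that point must vanish, so $c_1\lambda_k+c_2e^b=0$ for $k=1,2$. Hence $c_1=c_2=0$, and then $c_0=0$. Both cases are impossible, which proves (\ref{claim}).

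The functions $L_k^2$ are uniformly bounded and Lipschitz. Comparing Riemann sums with integrals gives $\|L\|_2^2\ge cT\sum_{k=1,2}\int_0^{\pi/h_0}L_k^2-C$, and (\ref{step2}) follows.

\emph{Step 3: the coordinate $b$.} By (\ref{step2}) we may assume that $K$ exceeds a large constant. Let $L'$ be $L$ with $\gamma$ replaced by $\gamma^*$. Lemma \ref{spec}, (\ref{chi}) and Step 2 give $\|L'\|_2\lesssim\delta+|u_\gamma|\lesssim\delta+1$. We have
\begin{equation}\label{skm}
L'_{km}=a-\int_{b^*}^bs_{km}(b',\gamma^*)\,db',\qquad
s_{km}=\beta-\partial_b\log f_{km}=\frac{\sum_{p,q}2\lambda^2\varphi^2}{\sum_{p,q}\varphi}.
\end{equation}
Thus $s_{km}$ is an average of the numbers $2\lambda^2\varphi\in[0,2]$ with weights $\varphi$. By (\ref{alias}), the terms $(p,q)\ne0$ have total weight $O(K^{-4})$, while the term $p=q=0$ has weight $\gtrsim w^{-2}$. Hence, for a small constant $\epsilon>0$,
\[
\Big|s_{km}-\frac{2\lambda_k^2}{\lambda_k^2+\tau_m^2}\Big|\le\frac14\qquad\text{whenever }w\le\epsilon K^2 .
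\]
Decreasing $\epsilon$ if necessary, we obtain for all parameters in $Q$ that
\begin{align*}
s_{km}\ge3/2&\quad\text{on }\{(k,m):w\le\epsilon K^2,\ \xi_k^2\ge C_0,\ \tau_m\le\epsilon\xi_k^2\},\\
s_{km}\le1/2&\quad\text{on }\{(k,m):w\le\epsilon K^2,\ \xi_k^2\le\epsilon\tau_m\}.
\end{align*}
For large $K$, each set contains $\gtrsim K$ values of $k$, each with $\gtrsim TK^2$ values of $m$. By (\ref{skm}), any value of $L'$ on the first set differs from any value on the second by at least $|b-b^*|$. Therefore $\|L'\|_2^2\gtrsim TK^3(b-b^*)^2$, and $|u_b|\lesssim\delta+1$.

\emph{Step 4: the coordinate $\alpha$.} By Lemma \ref{spec}, $|L_{km}-(\alpha-\alpha^*)|\lesssim\chi_b|b-b^*|+\chi_\gamma|\gamma-\gamma^*|$. So $|u_\alpha|\lesssim\|L\|_2+|u_b|+|u_\gamma|\lesssim\delta+1$.
\eop

\subsection{Proofs of the theorems}

\pf{Proof of Theorem \ref{t1}}
For a symmetric matrix $H$ write $\cQ(H)=\mathsf W^\top H\mathsf W-\tr H$. Then
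\[
\ell(\psi)-\ell(\psi^*)=U(\psi)-\cK(\psi),\qquad U=\tfrac12\cQ(I-S^{-1}),\qquad\cK=\tfrac12(\tr S^{-1}-d+\log\det S).
\]
By (\ref{S}), $\cK\asymp\|S-I\|_2^2$. With Lemma \ref{sep} this gives
\begin{equation}\label{KL}
c|u|^2-C\le\cK(\psi)\le C|u|^2 .
\end{equation}

The matrix $\bar R$ is block diagonal in $k$. If $H$ is block diagonal in $m$, only diagonal entries contribute to $\tr(H\bar R)$. Lemma \ref{R} and (\ref{chi}) then give
\begin{equation}\label{bias}
|\tr(H\bar R)|\lesssim\frac1T\sum_{k,m}|H_{km,km}|\,\chi_\gamma\lesssim\|H\|_2 .
\end{equation}
In the quasi likelihood case, all derivatives of $S^{-1}$ are block diagonal in $m$, and $\E\cQ(H)=-\tr(H\bar R_*)$. In the exact case $\E\cQ(H)=0$. In both cases the variance of $\cQ(H)$ is $O(\|H\|_2^2)$. All $L^n$ norms are equivalent on Gaussian polynomials of degree two. Hence (\ref{S}) gives $\E|\partial^\nu\partial_iU(\psi)|^n\lesssim r_i^n$. By Sobolev's embedding $W^{1,n}(Q)\subset C(Q)$ for $n>4$,
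\begin{equation}\label{sup}
\E\sup_Q|\partial^\nu\partial_iU|^n\lesssim r_i^n\qquad\text{for every }n\ge1 .
\end{equation}
Since $U(\psi^*)=0$, we get $|U(\psi)|\le\Xi|u|$ on $Q$, where $\Xi=\sum_ir_i^{-1}\sup_Q|\partial_iU|$ has bounded moments of all orders. For $\hat u=r(\hat\psi-\psi^*)$ it follows that
\[
0\le\ell(\hat\psi)-\ell(\psi^*)\le\Xi|\hat u|-c|\hat u|^2+C .
\]
Thus $|\hat u|\lesssim1+\Xi$, which is the moment bound. The upper risk bounds follow from (\ref{back}) and $r_\gamma\lesssim r_b\le r_\alpha$.

For the lower bounds, fix $\theta^*\in{\rm Int}(\Theta)$ with $\theta_1^*\ne0$. Let $i=\eta$ if $\vartheta=\eta$, let $i=\gamma$ if $\vartheta=\theta_0$, and let $i=b$ otherwise. Obtain $\psi$ from $\psi^*$ by adding $\epsilon/r_i$ to coordinate $i$. In the exact case $\cK(\psi)$ is the Kullback--Leibler divergence of $P_{\psi^*}$ from $P_\psi$. For a small constant $\epsilon$, the new point belongs to $\psi(\Theta)$, and (\ref{KL}) and Pinsker's inequality bound the total variation distance by $1/2$. By (\ref{back}), $|\vartheta-\vartheta^*|\gtrsim1/r_i$. Every estimator therefore satisfies
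\[
\E_\psi(\tilde\vartheta-\vartheta)^2+\E_{\psi^*}(\tilde\vartheta-\vartheta^*)^2\ge\tfrac12(\vartheta-\vartheta^*)^2\int\min(dP_\psi,dP_{\psi^*})\gtrsim r_i^{-2}.
\]
The condition $\theta_1^*\ne0$ was needed only for $\vartheta=\theta_1$. A change of $b$ preserves $\eta=\gamma=0$, which justifies the remark after the theorem.
\eop

\pf{Proof of Theorem \ref{t2}}
Constants may now depend on a bound for the $r_j$ with $j\notin\cA$. Put $A_i=\partial_iS^{\rm q}(\psi^*)$. Then $A_i=\diag(\partial_i\log f_{km})$ for $i\ne\eta$, and $A_\eta=-(\bar Y+\bar Y^\top)$ has zero diagonal. Hence
\[
J_{ij}=\frac{\tr(A_iA_j)}{2r_ir_j},\qquad\|A_i\|\lesssim1,\qquad\|A_i\|_2\lesssim r_i .
\]
Define $\Delta_i=(\varepsilon^\top A_i\varepsilon-\tr A_i)/(2r_i)$ for $i\in\cA$. The covariance matrix of $\Delta$ is $J$, and $J$ is bounded. We shall prove that, for $i\in\cA$ and uniformly over $\psi\in Q$ with $u$ bounded,
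\begin{equation}\label{exp}
r_i^{-1}\partial_iU(\psi)=\Delta_i+o_p(1),\qquad r_i^{-1}\partial_i\cK(\psi)=\sum_{j\in\cA}J_{ij}u_j+o(1).
\end{equation}
The coordinates of $u$ outside $\cA$ need not vanish here. With $\Gamma_i=-\partial_iS^{-1}$ we have
\[
\partial_iU=\tfrac12\cQ(\Gamma_i),\qquad\partial_i\cK=\tfrac12\tr\{\Gamma_i(S-I)\}.
\]

By (\ref{Rb}), $\|\bar R_*A_i\|_2\lesssim r_i^{2/5}$. Each of the matrices $V_*^{\pm1/2}-I$ is a matrix of bounded norm times $\bar R_*$. This gives the first of the bounds
\begin{equation}\label{small}
\|V_*^{\pm1/2}A_iV_*^{\pm1/2}-A_i\|_2\lesssim r_i^{2/5},\qquad|\tr(A_i\bar R(\psi))|\lesssim r_i^{4/5}.
\end{equation}
The second follows from (\ref{bias}) and (\ref{chi}). By (\ref{VS}) and (\ref{small}), $\|\Gamma_i(\psi^*)-A_i\|_2\lesssim r_i^{2/3}$.

In the exact case this proves the first part of (\ref{exp}) at $\psi^*$. In the quasi likelihood case it follows from (\ref{small}) and the identity
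\[
\cQ(A_i)=\varepsilon^\top A_i'\varepsilon-\tr A_i'-\tr(A_i\bar R_*),\qquad A_i'=V_*^{1/2}A_iV_*^{1/2}.
\]
By (\ref{sup}), $\sup_Q|\partial_j\partial_iU|=O_p(r_j)$ for every $j$. Thus $\partial_iU(\psi)-\partial_iU(\psi^*)=O_p(1)$ uniformly for bounded $u$, and the first part of (\ref{exp}) is proved.

For the second part, (\ref{S}) gives $\|S-I\|_2=O(1)$ and $\|\Gamma_i(\psi)-\Gamma_i(\psi^*)\|_2=O(1)$. Hence
\[
\partial_i\cK(\psi)=\tfrac12\tr\{A_i(S(\psi)-I)\}+o(r_i).
\]
Let $\psi'$ agree with $\psi^*$ on $\cA$ and with $\psi$ elsewhere. On the segment from $\psi'$ to $\psi$ we likewise have $\|\partial_jS-A_j\|_2=o(r_j)$ for $j\in\cA$. Therefore
\[
\Big\|S(\psi)-S(\psi')-\sum_{j\in\cA}\frac{u_j}{r_j}A_j\Big\|_2\to0 .
\]
It remains to show that $\tr\{A_i(S(\psi')-I)\}=o(r_i)$. Since $\eta\in\cA$, we have $E=I$ at $\psi'$. So $S^{\rm q}(\psi')-I=\bar F-I$ is diagonal, with entries $O(\sum_{j\notin\cA}\chi_j)$. Its trace against $A_i$ is $O(r_i^{4/5})$ by (\ref{chi}). In the exact case $\|V(\psi')-V_*\|_2=O(1)$, and (\ref{small}) gives
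\[
\tr\{A_i(S^{\rm e}(\psi')-I)\}=\tr\{A_i(\bar F-I-\bar R+\bar R_*)\}+O(r_i^{2/5})=O(r_i^{4/5}).
\]
This proves (\ref{exp}).

Integrating (\ref{exp}) along a segment in $\R^\cA$ gives (\ref{lan}). It also gives $\cK(\psi^*+r^{-1}u)=\frac12u^\top Ju+o(1)$, uniformly for bounded $u\in\R^\cA$. Applying (\ref{KL}) on a sphere of large fixed radius shows that the smallest eigenvalue of $J$ is eventually bounded away from zero.

For bounded $u\in\R^\cA$, the variable $u^\top\Delta$ is a weighted sum of independent centered $\chi^2_1$ variables. The weights are the eigenvalues of $\sum_iu_iA_i/(2r_i)$. Their maximum modulus tends to zero, and the sum of their squares is bounded. Lyapunov's theorem and the Cram\'er--Wold device give $J^{-1/2}\Delta\stackrel d\to N(0,I)$.

Finally, $\hat u=O_p(1)$ by Theorem \ref{t1}. Since $Q$ is a rectangle containing $\psi(\Theta)$ in its interior, $\partial_i\ell(\hat\psi)=0$ for all $i\in\cA$ with probability tending to one. Inserting $\hat\psi$ in (\ref{exp}) yields $J\hat u_\cA=\Delta+o_p(1)$, which is (\ref{lin}).
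\eop

\pf{Proof of Theorem \ref{t3}}
Here $\cA=\{\alpha,\eta,b\}$. We compute the limit of $J$ without using that $T$ is fixed. We have $J_{\alpha\alpha}\to1/2$, and $J_{\eta\eta}\to1/24$ by Lemma \ref{Y}. By Lemma \ref{spec} and (\ref{chi}),
\begin{equation}\label{cross}
|J_{ij}|\lesssim(r_j/r_i)^{1/5}.
\end{equation}
The points $(x,z)=(\xi_k/K,\tau_m/K^2)$ form a grid whose mesh tends to zero. Its cells have area $\pi^2/(T'K^3)$, and $T'/T\to1$. On this scale the shifts in $q$ and $p$ are $2\pi M/K\to2\pi a_1$ and $2\pi/(hK^2)\to2\pi a_2$. After multiplication by $K^4$, the terms $(p,q)\ne0$ of the two sums in (\ref{skm}) are $O((q^2+|p|)^{-2})$. Hence the step function with values $s_{km}$ converges pointwise to $s_\rho$ on $\Omega_\rho$. By Lemma \ref{spec},
\[
(s_{km}-\beta)^2\lesssim(1+x^2+z)^{-2},
\]
and this bound is integrable over the quadrant.

If $\rho\in\{0,\infty\}$, then eventually $\beta=\beta_\rho$. Dominated convergence gives $J_{bb}\to\cI_\rho$, and $J_{\alpha b}\to0$ by (\ref{cross}).

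If $0<\rho<\infty$, then $r_b\asymp r_\alpha$. Replace $\alpha$ by $\alpha_\rho=\alpha+(\beta-\beta_\rho)b$. This changes $u$ by a linear map that is bounded and has a bounded inverse. In the new coordinates $\partial_b\log f_{km}=\beta_\rho-s_{km}$. So the diagonal entry for $b$ tends to $\cI_\rho$, and the mixed entry tends to a multiple of $\int_{\Omega_\rho}(\beta_\rho-s_\rho)=0$.

In all cases Theorem \ref{t2} gives $0<\cI_\rho<\infty$ and (\ref{three}). The delta method gives the limit $N(0,\Sigma_\rho)$. The substitution $z=\theta_2^*z'$ shows that $\cI_0$ is proportional to $\theta_2^*$.

For $\rho=\infty$ put $v=\theta_2^*x^2$. By (\ref{closed}),
\[
1-s_\infty=v\,\partial_v\log\frac{\sinh v}{\cosh v-\cos z}=2v\Big(\frac{e^{-2v}}{1-e^{-2v}}-\sum_{n\ge1}e^{-nv}\cos nz\Big).
\]
Parseval's identity gives
\[
\frac1{2\pi}\int_0^\pi(1-s_\infty)^2dz=v^2\frac{e^{-2v}(1+e^{-2v})}{(1-e^{-2v})^2}=v^2\sum_{n\ge1}(2n-1)e^{-2nv}.
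\]
Since $\int_0^\infty x^4e^{-2nx^2}dx=\frac38\sqrt\pi(2n)^{-5/2}$, we obtain
\[
\cI_\infty=\frac3{8\sqrt{\pi\theta_2^*}}\sum_{n\ge1}\frac{2n-1}{(2n)^{5/2}},
\]
which is (\ref{zeta}).
\eop

\pf{Proof of Theorem \ref{t4}}
Now $\cA$ contains all four coordinates. The block of $J$ for $(\alpha,\eta,b)$ was treated in the previous proof. As $K\to\infty$, (\ref{cross}) gives $J_{i\gamma}\to0$ for $i\ne\gamma$.

For fixed $k$ and $\tau_m\to\tau$, the terms $(p,q)\ne0$ of $f_{km}$ and $\partial_\gamma f_{km}$ are $O(K^{-4})$ in total. Hence
\[
\partial_\gamma\log f_{km}\to-\frac{2\theta_2^*\lambda_k^*}{(\lambda_k^*)^2+\tau^2}.
\]
The bound $|\partial_\gamma\log f_{km}|\lesssim1/w_{km}$ permits dominated convergence, so
\[
J_{\gamma\gamma}\to\frac1{2\pi}\sum_{k\ge1}\int_0^\infty\frac{4(\theta_2^*\lambda_k^*)^2}{\{(\lambda_k^*)^2+\tau^2\}^2}\,d\tau=\frac{(\theta_2^*)^2}2\sum_{k\ge1}\frac1{\lambda_k^*}.
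\]
By (\ref{back}) and Theorem \ref{t1}, $\sqrt T(\hat\theta_0-\theta_0^*)=-\theta_2^*\sqrt T(\hat\gamma-\gamma^*)+o_p(1)$. Theorem \ref{t2} and the delta method now give both assertions.
\eop

\section*{References}
\begin{description}
\item Altmeyer, R., Tiepner, A.\ and Wahl, M.\ (2024). Optimal parameter estimation for linear SPDEs from multiple measurements. {\it The Annals of Statistics}, {\bf 52}. arXiv:2211.02496.
\item Bibinger, M.\ and Bossert, P.\ (2023). Efficient parameter estimation for parabolic SPDEs based on a log-linear model for realized volatilities. {\it Japanese Journal of Statistics and Data Science}, {\bf 6}. arXiv:2207.00357.
\item Bibinger, M.\ and Trabs, M.\ (2020). Volatility estimation for stochastic PDEs using high-frequency observations. {\it Stochastic Processes and their Applications}, {\bf 130}, 3005--3052.
\item Brouste, A.\ and Fukasawa, M.\ (2018). Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. {\it The Annals of Statistics}, {\bf 46}, 2045--2061.
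\item Chong, C.\ (2020). High-frequency analysis of parabolic stochastic PDEs. {\it The Annals of Statistics}, {\bf 48}, 1143--1167.
\item Cialenco, I.\ and Huang, Y.\ (2020). A note on parameter estimation for discretely sampled SPDEs. {\it Stochastics and Dynamics}, {\bf 20}. arXiv:1710.01649.
\item Gloter, A.\ and Jacod, J.\ (2001). Diffusions with measurement errors. I. Local asymptotic normality. {\it ESAIM: Probability and Statistics}, {\bf 5}, 225--242.
\item Hildebrandt, F.\ and Trabs, M.\ (2021). Parameter estimation for SPDEs based on discrete observations in time and space. {\it Electronic Journal of Statistics}, {\bf 15}, 2716--2776.
\item Hildebrandt, F.\ and Trabs, M.\ (2023). Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. {\it Stochastic Processes and their Applications}, {\bf 162}, 171--217.
\item Huebner, M.\ and Rozovskii, B.\ L.\ (1995). On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. {\it Probability Theory and Related Fields}, {\bf 103}, 143--163.
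\item Kaino, Y.\ and Uchida, M.\ (2019). Parametric estimation for a parabolic linear SPDE model based on sampled data. arXiv:1909.13557.
\item Markussen, B.\ (2003). Likelihood inference for a discretely observed stochastic partial differential equation. {\it Bernoulli}, {\bf 9}, 745--762.
\item Tonaki, Y., Kaino, Y.\ and Uchida, M.\ (2026). Small noise asymptotics for linear parabolic SPDEs in two space dimensions with unknown damping factors. arXiv:2609.11162.
\item van der Vaart, A.\ W.\ and Wellner, J.\ A.\ (1996). {\it Weak Convergence and Empirical Processes.} Springer, New York.
\item Whittle, P.\ (1953). Estimation and information in stationary time series. {\it Arkiv f\"or Matematik}, {\bf 2}, 423--434.
\item Yoshida, N.\ (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. {\it Annals of the Institute of Statistical Mathematics}, {\bf 63}, 431--479.
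\end{description}

\end{document}
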